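\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Absolute continuity of semibounded periodic magnetic
Schr\"odinger operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a two-dimensional periodic Schr\"odinger
operator with a locally square integrable vector potential has purely
absolutely continuous spectrum. The electric potential may be any real
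periodic distribution for which the quadratic form is bounded below and
closable. The statement fails for vector potentials in weak $L^2$.
\end{abstract}

\section{Introduction}

An electron in a perfect crystal is expected to have no bound states.
For the operator
\[
  H=-(\nabla-iA)^2+V
\]
with periodic potentials $A$ and $V$, this means that no spectral band
shrinks to a point, and the spectrum is then absolutely continuous.
Since the work of Thomas \cite{Tho}, and of Birman and Suslina
\cite{BS1,BS2} in the planar magnetic case, much effort has gone into
finding out how singular the potentials may be. Some restriction is
needed, because Pauli operators with periodic arrays of Aharonov--Bohm
solenoids can have eigenvalues \cite{GS}.

The present paper answers this question in the plane, for operators
defined by their quadratic form on test functions,
\begin{equation}\label{eq:h}
  h[u]=\int_{\R^2}|(\nabla-iA)u|^2\,dx+\langle V,|u|^2\rangle,
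  \qquad u\in C_0^\infty(\R^2).
\end{equation}
The two terms make sense when $A\in L^2_{\rm loc}$ and $V$ is a
distribution. The form has a closure, and so determines a self-adjoint
operator, when it is bounded below and closable. We show that
\emph{these conditions, which are needed just to define $H$, already
imply that its spectrum is purely absolutely continuous}
(Theorem~\ref{thm:main}). In particular, this holds for Schr\"odinger
and Pauli operators with an arbitrary periodic $A\in L^2_{\rm loc}$.
Neither $|A|^2$ nor $V$ is assumed to be form bounded with respect to
the Laplacian, so the form domain need not be a Sobolev space.

The proof uses two substitutions of Aharonov--Casher type \cite{AC}.
The first one, $u=e^\psi v$, removes the singular part of the electric
potential. Here $\psi$ is complex valued and in general unbounded. It
is built from local solutions without zeros, whose existence we derive
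from semiboundedness and closability. The equation for $v$ is a first
order system with square integrable coefficients. The second
substitution reduces the diagonal part of this system to the
Cauchy--Riemann operator.

Section~\ref{sec:hist} compares the result with earlier ones. The
operator and its Floquet fibres are defined in Section~\ref{sec:def},
and Section~\ref{sec:ex} lists some admissible potentials. Solutions
without zeros are constructed in Section~\ref{sec:sol} and used in
Section~\ref{sec:elim} to eliminate the singular potential. The main
theorem is proved in Section~\ref{sec:ac}. Section~\ref{sec:AB} shows
that $L^2$ cannot be replaced by weak $L^2$. The standard results that
we use are stated in the Appendix and referred to as (F1)--(F5).

\section{Comments on earlier work and on the method}\label{sec:hist}

All known results of this kind are surveyed in \cite{Kuc}, and most of
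them rest on the complex quasimomentum method of Thomas. Birman and
Suslina \cite{BS2} proved absolute continuity in the plane for
$A\in L^r_{\rm loc}$, $r>2$, and $V\in L^p_{\rm loc}$, $p>1$. Lapin
\cite{Lap} replaced these spaces by logarithmic refinements of $L^2$
and $L^1$. Electric potentials of the Kato class were treated by Shen
\cite{She}, and those concentrated on curves in \cite{BSS}. The results
closest to ours are due to Shterenberg and Danilov, see
\cite{Sht,Dan}. They replace integrability conditions by conditions of
subordination to the Laplacian, such as form boundedness with relative
bound zero. Shterenberg has also treated positive electric potentials
given by measures. As far as we know, the class $A\in L^2_{\rm loc}$
has remained open even for $V=0$. Several of these papers, and
especially \cite{SS}, also allow a variable metric. We consider only
the Euclidean metric, and we make no claim about higher dimensions.

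The main difficulty at the endpoint is that $|A|^2$ is merely
integrable. Such a term cannot be controlled by its $L^1$ norm alone:
for general integrable potentials even unique continuation fails
\cite{KN}. The lower bound of the form therefore has to enter the
argument.

Several ingredients of our proof are familiar. Dividing by a positive
solution is classical. For $A=0$, square integrability of its
logarithmic derivative is used for distributional potentials in
\cite{JMV}. In a magnetic field there is no positive solution, and we
control the phase by the conjugation argument of Coifman, Rochberg and
Weiss \cite{CRW}. Passing from a planar second order equation to a
$(\db,\dd)$ system is common in inverse problems \cite{BU}, and
periodic Dirac systems with $L^2$ potentials at complex quasimomenta
were studied by Schmidt \cite{Sch}.

\section{Definition of the operator and its Floquet decomposition}
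\label{sec:def}

Let $\Lambda\subset\R^2$ be a lattice, let $\T=\R^2/\Lambda$, and let
$S$ be the area of $\T$. We identify $\Lambda$-periodic functions and
distributions with those on $\T$. Unless stated otherwise, the spaces
$L^p$ and $W^{m,p}$ and the norms $\|\cdot\|_p$ refer to $\T$. The dot
product on $\C^2$ is bilinear.

Throughout Sections~\ref{sec:def}--\ref{sec:ac}, $A\in L^2(\T;\R^2)$
and $V$ is a real periodic distribution such that the form
\eqref{eq:h} is bounded below and closable in $L^2(\R^2)$. We denote by
$H$ the self-adjoint operator associated with its closure. Adding a
constant to $V$, we may assume that $h\ge0$.

Set $U=V+|A|^2$ and $\nabla_k=\nabla+ik$. For $k\in\R^2$ and
$f\in C^\infty(\T)$ define
\begin{equation}\label{eq:hk}
\begin{aligned}
  h_k[f]&=\int_\T|(\nabla_k-iA)f|^2\,dx+\langle V,|f|^2\rangle\\
  &=\int_\T\big(|\nabla_kf|^2-2A\cdot\Im(\bar f\,\nabla_kf)\big)\,dx
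   +\langle U,|f|^2\rangle .
\end{aligned}
\end{equation}
It will be important that the last expression is affine in the pair
$(A,U)$.

\begin{lem}\label{lem:floq}
The forms $h_k$ are nonnegative and closable. Their closures have a
common domain $\cD$. The associated operators $H(k)$ form, in each
component of $k$, an entire self-adjoint family of type (B). The
operator $H$ is unitarily equivalent to $\int_Q^\oplus H(k)\,dk$, where
$Q$ is a cell of the dual lattice.
\end{lem}

\begin{proof}
Take a real $\chi\in C_0^\infty(\R^2)$ with
$\sum_{\omega\in\Lambda}\chi(x+\omega)^2=1$. The periodization of
$\chi\nabla\chi$ vanishes, and hence
\[
  h[\chi e^{ik\cdot x}f]=h_k[f]+\int_{\R^2}|\nabla\chi|^2|f|^2\,dx .
\]
For a positive integer $N$, the function $N^{-1}\chi(x/N)$ is also an
admissible choice of $\chi$, and for it the last integral is
$O(N^{-2})$. Thus $h_k\ge0$. The same identity, with $\chi$ fixed,
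transfers closability from $h$ to $h_k$.

Next, $h_k[f]=h_0[f]+2k\cdot J[f]+|k|^2\|f\|_2^2$, where $J$ is an
$\R^2$-valued quadratic form. Since this is nonnegative for all
$k\in\R^2$, we have $|J[f]|^2\le h_0[f]\,\|f\|_2^2$. So $J$ has
relative bound zero with respect to $h_0$. This proves the statements
about the domain and about analyticity.

The map
$u\mapsto u_k(x)=\sum_\omega e^{-ik\cdot(x+\omega)}u(x+\omega)$ extends
to a unitary map of $L^2(\R^2)$ onto $L^2(Q;L^2(\T))$, with $dk$
normalized to total mass one. For test functions,
$h[u]=\int_Qh_k[u_k]\,dk$. It remains to see that their images are a
core for the direct integral of the closed forms. Let $F$ be orthogonal
to these images in the form norm. Translating $u$ by
$\omega\in\Lambda$ multiplies $u_k$ by $e^{ik\cdot\omega}$. Hence, for
each $u$, we have $(h_k+1)[F(k),u_k]=0$ for almost all $k$. Let $u$ run
through the products of $\chi^2$ with polynomials having complex
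rational coefficients. For every $k$, the countably many functions
$u_k$ so obtained are dense in $C^\infty(\T)$. Therefore $F=0$.
\end{proof}

\section{Examples of admissible potentials}\label{sec:ex}

In all three examples $A\in L^2(\T;\R^2)$ is arbitrary. For instance,
$|A|^2$ may behave like $r^{-2}(\ln(1/r))^{-3/2}$ near a point. Its
integral over the disc of radius $r$ is then of order
$(\ln(1/r))^{-1/2}$, whereas the capacity of the disc is of order
$(\ln(1/r))^{-1}$. So $|A|^2$ is not form bounded with respect to
$-\Delta$, with any bound. Such singularities may fill a dense set.

\subsubsection*{Example 1. Integrable electric potentials}

Let $V=V_+-V_-$, where $0\le V_\pm\in L^1$ and $V_-$ is form bounded
with respect to $-\Delta$ with a bound less than one. The form with
$V_+$ alone is a sum of two closable nonnegative forms. By the
diamagnetic inequality, $V_-$ has a bound less than one with respect to
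it. Hence $h$ is bounded below and closable.

\subsubsection*{Example 2. Potentials of Miura type}

Let $V=\dv g+|g|^2$ with an arbitrary $g\in L^2(\T;\R^2)$. Then
$h[u]=\int_{\R^2}|(\nabla-iA-g)u|^2\,dx$. The first order operator in
this formula has a densely defined adjoint, so $h$ is nonnegative and
closable.

\subsubsection*{Example 3. The Pauli operator}

Let $B=\dd_1A_2-\dd_2A_1$, which is in general only a distribution, and
let $V=-sB$ with $-1\le s\le1$. With $\Pi_j=-i\dd_j-A_j$ we have
\[
  h[u]=\frac{1+s}2\int_{\R^2}|(\Pi_1+i\Pi_2)u|^2\,dx
      +\frac{1-s}2\int_{\R^2}|(\Pi_1-i\Pi_2)u|^2\,dx .
\]
Again $h$ is nonnegative and closable. This covers both spin components
of the Pauli operator, for every gyromagnetic ratio between $0$ and
$2$.

\section{Solutions without zeros}\label{sec:sol}

\subsection{Nonnegative pairs}

For $a\in L^2(\T;\R^2)$ and a real distribution $Y$ on $\T$, set
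\[
  q_{a,Y}[f]=\int_\T\big(|\nabla f|^2-2a\cdot\Im(\bar f\,\nabla f)\big)\,dx
  +\langle Y,|f|^2\rangle,\qquad f\in C^\infty(\T).
\]
We call the pair $(a,Y)$ \emph{nonnegative} if $q_{a,Y}\ge0$. The pair
$(A,U)$ is nonnegative, because $q_{A,U}=h_0$. For a smooth pair,
$q_{a,Y}$ is the form of the operator
\[
  P_{a,Y}=-\Delta+2ia\cdot\nabla+i\dv a+Y .
\]
Fix smooth even functions $m_n\ge0$ with integral one, supported in
$|x|\le1/n$.

\begin{lem}\label{lem:pairs}
If $(a,Y)$ is nonnegative, then so are the pairs

\noindent(i) $(ta,Y)$, for $0\le t\le1$,

\noindent(ii) $(m_n*a,\,m_n*Y)$,

\noindent(iii) $(\chi^2a,\ \chi^2Y-\chi\Delta\chi)$, for
$\chi\in C^\infty(\T)$ with $0\le\chi\le1$.

\noindent In case (iii),
$\langle\chi^2Y-\chi\Delta\chi,1\rangle=q_{a,Y}[\chi]$.
\end{lem}

\begin{proof}
The form is affine in the pair. So (i) follows from
$q_{-a,Y}[f]=q_{a,Y}[\bar f]$, and (ii) follows by averaging over
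translations. An integration by parts shows that the form of the pair
(iii) equals
$q_{a,Y}[\chi f]+\int_\T(1-\chi^2)|\nabla f|^2\,dx$. For the last
assertion take $f=1$.
\end{proof}

The next lemma shows that the localized pair can be made small.

\begin{lem}\label{lem:cut}
For every $x_0\in\T$ and $\eps>0$ there is $\chi\in C^\infty(\T)$ such
that $0\le\chi\le1$, $\chi=1$ near $x_0$, $h_0[\chi]\le\eps^2$ and
$\|\chi^2A\|_2\le\eps$.
\end{lem}

\begin{proof}
For large $n$, let $K_n$ be the set of smooth functions $0\le\chi\le1$
which equal $1$ near $x_0$ and are supported in the disc of radius
$1/n$ about $x_0$. These sets are convex and decreasing, so the numbers
$d_n=\inf_{K_n}h_0$ are nondecreasing.

They are also bounded. Indeed, for real $\vartheta\in C^\infty(\T)$,
\[
  h_0[\sin\vartheta]+h_0[\cos\vartheta]
  =\|\nabla\vartheta\|_2^2+\langle U,1\rangle ,
\]
and both terms on the left are nonnegative. Take for $\vartheta$ the
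dilates of a fixed bump function with values in $[0,\pi/2]$, equal to
$\pi/2$ near $x_0$. In two dimensions they all have the same Dirichlet
integral.

Choose $\chi_n\in K_n$ with $h_0[\chi_n]\le d_n+1/n$. For $l\ge n$ we
have $(\chi_n+\chi_l)/2\in K_n$, and the parallelogram identity gives
\[
  h_0[\chi_n-\chi_l]\le2(d_l-d_n)+4/n .
\]
Thus $(\chi_n)$ is a Cauchy sequence for $h_0$ which tends to $0$ in
$L^2$. By closability, $h_0[\chi_n]\to0$. Clearly
$\|\chi_n^2A\|_2\to0$ as well.
\end{proof}

\subsection{Small smooth pairs}

From now on we fix $\eps=\min\{\delta/3,\,1/(20C_1)\}$, where $C_1$ is
the constant in (F1) and $\delta$ is the constant in
Lemma~\ref{lem:hodge}. Both depend only on $\Lambda$.

\begin{lem}\label{lem:small}
Let $(a,Y)$ be a smooth nonnegative pair with $\|a\|_2\le\eps$ and
$\int_\T Y\,dx\le\eps^2$. Then there are $\psi\in C^\infty(\T;\C)$ with
mean value zero and $c\in[0,5\eps^2/S]$ such that
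\[
  P_{a,Y}\,e^\psi=c\,e^\psi,\qquad\|\nabla\psi\|_2\le4\eps .
\]
\end{lem}

\begin{proof}
The operators $P_{ta,Y}$ form a self-adjoint family of type (A) with
domain $W^{2,2}$. By (F4) there are eigenvalues $c_t$ and normalized
eigenfunctions $u_t$, analytic in $t\in[0,1]$, such that $u_0$ is the
positive ground state of $-\Delta+Y$. Each $u_t$ is smooth, and
$t\mapsto u_t$ is continuous in $W^{2,2}\subset C(\T)$. We do not claim
that $c_t$ remains the lowest eigenvalue. We use only that $c_t\ge0$,
which holds by Lemma~\ref{lem:pairs}(i).

Let $t_*>0$ be the supremum of those $t\in[0,1]$ for which no $u_s$
with $s\le t$ has a zero. For $t<t_*$, the homotopy $u_s$ provides a
periodic logarithm, $u_t=\exp(\rho_t+i\theta_t)$, with $\theta_0=0$.
Put $E_t=\nabla\theta_t-ta$. Dividing the eigenvalue equation by $u_t$
and separating the real and imaginary parts, we get
\[
  -\Delta\rho_t-|\nabla\rho_t|^2+|E_t|^2-t^2|a|^2+Y=c_t,
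  \qquad \dv(e^{2\rho_t}E_t)=0 .
\]
Integration of the first equation gives
\begin{equation}\label{eq:ric}
  \|\nabla\rho_t\|_2^2+Sc_t\le\eps^2+\|E_t\|_2^2 .
\end{equation}
If $\|\nabla\rho_t\|_2\le\delta$, then the second equation and
Lemma~\ref{lem:hodge} give $\|E_t\|_2\le2\eps$. Inequality
\eqref{eq:ric} then improves the assumed bound to
$\|\nabla\rho_t\|_2\le\sqrt5\,\eps<\delta$. Now $\|\nabla\rho_t\|_2$ is
continuous in $t$, and it is at most $\eps$ for $t=0$ because $E_0=0$.
Consequently, for all $t<t_*$,
\begin{equation}\label{eq:apriori}
  \|\nabla\rho_t\|_2^2+Sc_t\le5\eps^2,\qquad
  \|\nabla\theta_t\|_2\le3\eps .
\end{equation}

Since $\|u_t\|_2=1$, we have
\[
  \int_\T|u_t|^{-2}\,dx=\int_\T e^{2\rho_t}dx\int_\T e^{-2\rho_t}dx .
\]
The right side does not depend on the mean value of $\rho_t$, so it is
bounded by \eqref{eq:apriori} and (F2). By Fatou's lemma,
$|u_{t_*}|^{-2}$ is integrable. A smooth function of two variables with
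this property has no zeros. It follows that $t_*=1$, and
\eqref{eq:apriori} holds also for $t=1$. Take $c=c_1$, and take for
$\psi$ the function $\rho_1+i\theta_1$ minus its mean value.
\end{proof}

\subsection{Patching the local solutions}

Set $A_n=m_n*A$, $U_n=m_n*U$ and $P_n=P_{A_n,U_n}$.

\begin{prop}\label{prop:patch}
For all large $n$ there are functions $\psi_n\in C^\infty(\T;\C)$,
bounded in $W^{1,2}$, such that the functions
$W_n=e^{-\psi_n}P_n(e^{\psi_n})$ are bounded in $L^{3/2}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cut} and compactness, $\T$ is covered by finitely
many open discs $D_j$ with associated cutoffs $\chi_j$, where
$\chi_j=1$ near $\overline{D_j}$. Mollify the pair
$(\chi_j^2A,\ \chi_j^2U-\chi_j\Delta\chi_j)$ with $m_n$. By
Lemma~\ref{lem:pairs}, the resulting pair satisfies the assumptions of
Lemma~\ref{lem:small}. For large $n$ it coincides with $(A_n,U_n)$ on
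$D_j$. We obtain smooth functions $\phi_j$ of mean value zero and
numbers $c_j$, all depending on $n$, such that
\begin{equation}\label{eq:loc}
  P_ne^{\phi_j}=c_je^{\phi_j}\ \text{ on }D_j,\qquad
  \|\nabla\phi_j\|_2\le4\eps,\qquad 0\le c_j\le5\eps^2/S .
\end{equation}
Below, ``bounded'' always means uniformly in $n$. By (F2), $\phi_j$ and
$e^{\pm\phi_j}$ are bounded in $L^p$ for every $p<\infty$. Let
$(\zeta_j)$ be a smooth partition of unity subordinate to $(D_j)$, and
set $\psi_n=\sum_j\zeta_j\phi_j$. This sequence is bounded in
$W^{1,2}$. We first prove the following claim.

\medskip
\noindent(A) \emph{$\nabla(\phi_l-\phi_j)$ is bounded in $L^3$ on the
support of $\zeta_j\zeta_l$.}
\medskip

Put $v=e^{\phi_l-\phi_j}$ and $\beta=2\nabla\phi_j-2iA_n$. The norm of
$\beta$ in $L^2(D_j)$ is at most $10\eps$. By \eqref{eq:loc},
\[
  \Delta v+\beta\cdot\nabla v=(c_j-c_l)v\quad\text{on }D_j\cap D_l .
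\]
Choose $\eta\in C_0^\infty(D_j\cap D_l)$ equal to $1$ near the support
of $\zeta_j\zeta_l$. Then
\[
  \Delta(\eta v)+\beta\cdot\nabla(\eta v)
  =(c_j-c_l)\eta v+2\nabla\eta\cdot\nabla v+v\Delta\eta
   +v\,\beta\cdot\nabla\eta .
\]
The right side is bounded in $L^{4/3}$, since $v$ is bounded in $L^4$
and $\nabla v=v\nabla(\phi_l-\phi_j)$. By (F1) and H\"older's
inequality,
\[
  \|\nabla(\eta v)\|_4\le10\eps C_1\|\nabla(\eta v)\|_4+C .
\]
As $10\eps C_1\le1/2$, the gradient $\nabla(\eta v)$ is bounded in
$L^4$. Finally, $v^{-1}$ is bounded in $L^{12}$, and Claim (A) follows.

For every smooth $\psi$,
\[
  e^{-\psi}P_n(e^\psi)=-\Delta\psi-\nabla\psi\cdot\nabla\psi
  +2iA_n\cdot\nabla\psi+i\dv A_n+U_n .
\]
Write $\nabla\psi_n=X+Z$, where $X=\sum\zeta_j\nabla\phi_j$ and
$Z=\sum\phi_j\nabla\zeta_j$. From the last formula for $\psi_n$
subtract the same formulas for $\phi_j$, multiplied by $\zeta_j$. The
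singular terms $i\dv A_n+U_n$ cancel, and we are left with
\begin{align*}
  W_n={}&\sum_j\big(c_j\zeta_j-2\nabla\zeta_j\cdot\nabla\phi_j
        -\phi_j\Delta\zeta_j\big)-(2X+Z-2iA_n)\cdot Z\\
  &+\frac12\sum_{j,l}\zeta_j\zeta_l\,
     \nabla(\phi_l-\phi_j)\cdot\nabla(\phi_l-\phi_j).
\end{align*}
The first line is bounded in $L^{3/2}$, because $X$ and $A_n$ are
bounded in $L^2$ and $Z$ is bounded in $L^6$. The second line is
bounded in $L^{3/2}$ by (A).
\end{proof}

\section{Elimination of the singular electric potential}\label{sec:elim}

Passing to a subsequence, we may assume that $\psi_n\to\psi$ weakly in
$W^{1,2}$ and almost everywhere, and that $W_n\to W$ weakly in
$L^{3/2}$. By (F2), $e^{\pm\psi_n}\to e^{\pm\psi}$ in $L^p$ for every
$p<\infty$. The vector fields $b_n=2\nabla\psi_n-2iA_n$ converge weakly
in $L^2$ to $b=2\nabla\psi-2iA$. For $k\in\C^2$ define
\begin{equation}\label{eq:L}
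  L(k)=-\nabla_k\cdot\nabla_k-b\cdot\nabla_k+W:\
  W^{2,4/3}\longrightarrow L^{4/3},
\end{equation}
and define $L_n(k)$ in the same way with $b_n$ and $W_n$. By (F1),
$L(k)-\lambda$ differs from the isomorphism $1-\Delta$ by a compact
operator depending polynomially on $k$, for every $\lambda\in\C$. In
particular, it is Fredholm of index zero.

\begin{lem}\label{lem:inter}
Let $k\in\R^2$ and $v\in W^{2,4/3}$. Then $e^\psi v\in\cD$, and
\begin{equation}\label{eq:inter}
  h_k[e^\psi v,g]=\int_\T e^\psi\,(L(k)v)\,\bar g\,dx
  \qquad\text{for all }g\in C^\infty(\T).
\end{equation}
\end{lem}

\begin{proof}
Let $h_k^n$ be the form \eqref{eq:hk} for the pair $(A_n,U_n)$. Writing
$f^y=f(\cdot+y)$, we have for smooth $f$ and $g$
\begin{equation}\label{eq:avg}
  h_k^n[f,g]=\int m_n(y)\,h_k[f^y,g^y]\,dy .
\end{equation}
Suppose first that $v$ is smooth, and put $u_n=e^{\psi_n}v$. The
operator of $h_k^n$ is $e^{-ik\cdot x}P_ne^{ik\cdot x}$, and it maps
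$u_n$ to $e^{\psi_n}L_n(k)v$. Hence
\begin{equation}\label{eq:smooth}
  h_k^n[u_n,g]=\int_\T e^{\psi_n}(L_n(k)v)\,\bar g\,dx .
\end{equation}
Taking $g=u_n$, we get
\[
  h_k^n[u_n]\le\|e^{2\Re\psi_n}\|_4\,\|L_n(k)v\|_{4/3}\,\|v\|_\infty
  \le C\|v\|_{W^{2,4/3}}^2 ,
\]
with $C$ independent of $n$ and $v$.

The smooth functions $f_n=m_n*u_n$ converge to $e^\psi v$ in $L^2$.
Since $h_k$ is nonnegative and hence convex, \eqref{eq:avg} gives
$h_k[f_n]\le h_k^n[u_n]$. It follows that $e^\psi v\in\cD$, that
$f_n\to e^\psi v$ weakly in $\cD$, and that
\begin{equation}\label{eq:bdd}
  h_k[e^\psi v]\le C\|v\|_{W^{2,4/3}}^2 .
\end{equation}
Moreover, by \eqref{eq:avg} and the Schwarz inequality,
\[
  \big|h_k^n[u_n,g]-h_k[f_n,g]\big|
  \le h_k^n[u_n]^{1/2}\sup_{|y|\le1/n}h_k[g^y-g]^{1/2}\longrightarrow0 .
\]
So the left side of \eqref{eq:smooth} tends to $h_k[e^\psi v,g]$. The
right side tends to the right side of \eqref{eq:inter}, since
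$L_n(k)v\to L(k)v$ weakly in $L^{3/2}$ and $e^{\psi_n}\to e^\psi$ in
$L^3$. This proves the lemma for smooth $v$. The general case follows
by density, using \eqref{eq:bdd} and $e^\psi\in L^4$.
\end{proof}

\begin{thm}\label{thm:elim}
For $k\in\R^2$ the operator $H(k)$ has compact resolvent, and for every
$\lambda\in\R$
\[
  \ker(H(k)-\lambda)=e^\psi\ker(L(k)-\lambda).
\]
\end{thm}

\begin{proof}
Smooth functions are a form core for $H(k)$. Therefore
Lemma~\ref{lem:inter} has the following consequence: if
$v\in W^{2,4/3}$ and $e^\psi L(k)v\in L^2$, then $e^\psi v$ lies in the
domain of $H(k)$ and $H(k)e^\psi v=e^\psi L(k)v$. This gives the
inclusion $\supset$.

As $H(k)\ge0$, the case $\lambda=-1$ shows that $L(k)+1$ is injective.
Having index zero, it is invertible. Multiplication by $e^{-\psi}$ maps
$L^2$ boundedly into $L^{4/3}$, and we conclude that
\[
  (H(k)+1)^{-1}=e^\psi\,(L(k)+1)^{-1}e^{-\psi}.
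\]
This operator is compact, because $W^{2,4/3}$ is compactly embedded in
$C(\T)$. The same formula shows that an eigenfunction of $H(k)$ with
eigenvalue $\lambda$ has the form $e^\psi v$, where $v\in W^{2,4/3}$
and $(L(k)+1)v=(\lambda+1)v$.
\end{proof}

\section{Absence of flat bands and absolute continuity}\label{sec:ac}

\subsection{The Aharonov--Casher ansatz}

We write $\dd=\frac12(\dd_1-i\dd_2)$ and $\db=\frac12(\dd_1+i\dd_2)$.

\begin{lem}\label{lem:AC}
Let $\alpha\in L^2(\T;\C)$. For all $\kappa$ outside a discrete subset
of $\C$, the operator $\db+\kappa+\alpha:W^{1,4/3}\to L^{4/3}$ is
invertible. The same is true of $\dd+\kappa+\alpha$.
\end{lem}

\begin{proof}
By (F1) the operator is Fredholm of index zero, so it suffices to
examine its kernel. Using Fourier series, write
$\alpha=\alpha_0+\db\varphi$ with $\alpha_0\in\C$ and
$\varphi\in W^{1,2}$. By (F2), $e^\varphi\in W^{1,4/3}\cap L^4$. An
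element $f$ of the kernel belongs to the same space. Hence the product
rule applies to $e^\varphi f\in W^{1,1}$, and it gives
$(\db+\kappa+\alpha_0)(e^\varphi f)=0$. Comparing Fourier coefficients,
we find that $f=0$ unless
$\kappa+\alpha_0+\frac i2(\xi_1+i\xi_2)=0$ for some $\xi$ in the dual
lattice. The second statement follows by complex conjugation.
\end{proof}

\subsection{Complex quasimomenta}

We rotate the coordinates so that the dual lattice contains a vector
$(0,\tau_0)$ with $\tau_0>0$.

\begin{prop}\label{prop:thomas}
For all $k_2,\lambda\in\R$ there is $k_1\in\C$ such that
$L(k_1,k_2)-\lambda$ is invertible.
\end{prop}

\begin{proof}
Set $\alpha=(b_1+ib_2)/4$, $\beta=(b_1-ib_2)/4$ and $w=(W-\lambda)/4$,
where $b_1$ and $b_2$ now denote the components of $b$. For $s\in\R$
let
\[
  D_+=\db+\tfrac i2(s+ik_2),\qquad D_-=\dd+\tfrac i2(s-ik_2).
\]
By Lemma~\ref{lem:AC} we can fix $s$ so that the four operators $D_+$,
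$D_-$, $D_++\alpha$ and $D_-+\beta$ are invertible from $W^{1,4/3}$ to
$L^{4/3}$. By (F1), $D_\pm$ are then also invertible from $W^{1,4}$ to
$L^4$.

Take $k_1=s+i\tau$, where $\tau$ runs through the positive integer
multiples of $\tau_0$. The function $e_\tau=\exp(i\tau x_2)$ is
periodic, and
\[
  D_+-\tau/2=\bar e_\tau D_+e_\tau,\qquad
  D_--\tau/2=e_\tau D_-\bar e_\tau .
\]
Suppose that for each such $\tau$ there is a nonzero $v=v_\tau$ in the
kernel of $L(k)-\lambda$. Put $p=(D_--\tau/2)v$ and $r=(D_+-\tau/2)v$.
Since $\nabla_k\cdot\nabla_k=4(D_+-\tau/2)(D_--\tau/2)$, the equation
for $v$ reads
\[
  (D_+-\tau/2)p=(D_--\tau/2)r=-\alpha p-\beta r+wv .
\]
For the functions $F=e_\tau p$ and $G=\bar e_\tau r$, which lie in
$W^{1,4/3}$, it becomes
\begin{equation}\label{eq:sys}
\begin{aligned}
  (D_++\alpha)F&=-e_{2\tau}\,\beta G+e_\tau wv,\\
  (D_-+\beta)G&=-\bar e_{2\tau}\,\alpha F+\bar e_\tau wv .
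\end{aligned}
\end{equation}
As $D_\pm$ are injective, we can normalize $v$ by
$\|F\|_4+\|G\|_4=1$. We let $\tau\to\infty$ and prove three claims.

\medskip
\noindent(A) \emph{$v\to0$ uniformly.}

\noindent(B) \emph{$F\to0$ and $G\to0$ weakly in $W^{1,4/3}$.}

\noindent(C) \emph{$F\to0$ and $G\to0$ in the norm of $W^{1,4/3}$.}
\medskip

The functions $\bar e_\tau v=D_-^{-1}(\bar e_\tau p)$ and
$e_\tau v=D_+^{-1}(e_\tau r)$ are bounded in $W^{1,4}$. So both
families are precompact in $C(\T)$. The first is $\bar e_{2\tau}$ times
the second, and hence tends weakly to zero by the Riemann--Lebesgue
lemma. Being precompact, it tends to zero uniformly. This proves (A).
In particular, $wv\to0$ in $L^{4/3}$.

By \eqref{eq:sys}, $F$ and $G$ are bounded in $W^{1,4/3}$. By (F1), the
families $\alpha F$ and $\beta G$ are then precompact in $L^{4/3}$. The
Riemann--Lebesgue lemma now shows that the right sides of
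\eqref{eq:sys} tend weakly to zero. This proves (B).

Multiplication by $\alpha$ or $\beta$ is compact from $W^{1,4/3}$ to
$L^{4/3}$. So (B) implies that $\alpha F$ and $\beta G$ tend to zero in
the norm of $L^{4/3}$. Using \eqref{eq:sys} once more, we obtain (C).

Claim (C) contradicts the normalization. Hence $L(k)-\lambda$ is
injective for some $\tau$, and it is then invertible because its index
is zero.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $A\in L^2_{\rm loc}(\R^2;\R^2)$ and a real distribution $V$ be
periodic with respect to a lattice $\Lambda$. Assume that the form
\eqref{eq:h} is bounded below and closable. Then the self-adjoint
operator $H$ associated with its closure has purely absolutely
continuous spectrum.
\end{thm}

\begin{proof}
Fix $k_2\in\R$. By Lemma~\ref{lem:floq}, Theorem~\ref{thm:elim} and
(F4), the spectrum of $H(k_1,k_2)$ consists of the values of countably
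many real analytic functions $\lambda_j(k_1)$, $k_1\in\R$.

None of these functions is constant. Indeed, if
$\lambda_j\equiv\lambda$, then by Theorem~\ref{thm:elim} the operator
$L(k_1,k_2)-\lambda$ is not invertible for any real $k_1$. By (F5) it
is not invertible for any complex $k_1$ either, contrary to
Proposition~\ref{prop:thomas}.

Let $N\subset\R$ be a Borel set of Lebesgue measure zero. Its preimage
under a nonconstant real analytic function has measure zero. Hence the
set of $k$ for which the spectrum of $H(k)$ meets $N$ intersects every
line $k_2=\mathrm{const}$ in a null set. This set is Borel, since the
ordered eigenvalues are continuous in $k$. By Fubini's theorem it is a
null set in the plane. By Lemma~\ref{lem:floq}, the spectral projection
of $H$ corresponding to $N$ vanishes.
\end{proof}

\section{A lattice of solenoids. Sharpness of the condition on $A$}
\label{sec:AB}

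We identify $\R^2$ with $\C$. Let $\tilde\sigma$ be Perelomov's
modification of the Weierstrass $\sigma$-function of $\Lambda$. It is
an entire function whose zeros are simple and form the set $\Lambda$,
and $|\tilde\sigma(z)|e^{-\mu|z|^2}$ is $\Lambda$-periodic for
$\mu=\pi/(2S)$; see \cite{Per} or \cite[Appendix C]{GS}. Set
\[
  \varphi(z)=\mu|z|^2-\ln|\tilde\sigma(z)|,\qquad
  A=(-\dd_2\varphi,\dd_1\varphi).
\]
This vector potential is periodic and smooth outside $\Lambda$, and
$|A(z)|\le C/\operatorname{dist}(z,\Lambda)$. So it belongs to weak
$L^2$ on $\T$, and to $L^p$ for every $p<2$.

\begin{prop}
The operator associated with the closure of the form
$\int|(\nabla-iA)u|^2\,dx$, $u\in C_0^\infty(\R^2\setminus\Lambda)$,
has pure point spectrum.
\end{prop}

\begin{proof}
We use the usual gauge transformation that removes integer fluxes
\cite[Section 6]{GS}. By the Cauchy--Riemann equations,
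$A=A_0-\nabla\arg\tilde\sigma$ outside $\Lambda$, where
$A_0=2\mu(-x_2,x_1)$. The function $g=\tilde\sigma/|\tilde\sigma|$ is
smooth and unimodular there, and
\[
  (\nabla-iA)(\bar gu)=\bar g\,(\nabla-iA_0)u .
\]
Points have zero capacity in the plane, so
$C_0^\infty(\R^2\setminus\Lambda)$ is a form core for
$-(\nabla-iA_0)^2$. Our operator is therefore unitarily equivalent to
the Landau operator with the field $4\mu$. Its spectrum consists of the
eigenvalues $4\mu(2n+1)$, $n=0,1,2,\ldots$
\end{proof}

\begin{rem}
The solenoids in this example carry integer fluxes. For non-integer
fluxes, Geyler and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} exhibit periodic
vector potentials with the same order of singularity for which the
maximal Pauli operators have an eigenvalue.
\end{rem}

\appendix

\section{Auxiliary results from harmonic analysis and perturbation
theory}

We use the following standard facts. In (F1)--(F3), all spaces are
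taken on $\T$.

\medskip
\noindent(F1) \emph{Sobolev and elliptic estimates.} The embeddings
$W^{1,4/3}\subset L^4$ and $W^{2,4/3}\subset W^{1,4}$ are bounded, and
the embeddings $W^{1,4/3}\subset L^{4/3}$ and $W^{1,4}\subset C(\T)$
are compact. The map $1-\Delta:W^{2,4/3}\to L^{4/3}$ is an isomorphism,
and $\|\nabla f\|_4\le C_1\|\Delta f\|_{4/3}$. For $1<p<\infty$ and
$\kappa\in\C$, the operators $\db+\kappa$ and $\dd+\kappa$ from
$W^{1,p}$ to $L^p$ are Fredholm of index zero.

It follows that multiplication by $\alpha\in L^2$ maps $W^{1,4/3}$ to
$L^{4/3}$ with norm at most $C\|\alpha\|_2$. This map is compact, since
$\alpha$ can be approximated by bounded functions. Multiplication by an
element of $L^{4/3}$ is compact from $W^{2,4/3}$ to $L^{4/3}$.

\medskip
\noindent(F2) \emph{Trudinger's inequality} \cite{Tru}. If $\psi$
ranges over a bounded subset of $W^{1,2}$, then $e^{|\psi|}$ ranges
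over a bounded subset of $L^p$, for every $p<\infty$.

\medskip
\noindent(F3) \emph{Weighted estimates} \cite{CF},
\cite[Chapters IV, V]{Ste}. A Calder\'on--Zygmund operator is bounded
on $L^2(w\,dx)$ for every Muckenhoupt weight $w\in A_2$, with a bound
that depends on $w$ only through its $A_2$ characteristic. This applies
to the second order Riesz transforms on $\T$, whose kernels differ
locally from the Euclidean ones by smooth functions. By the
John--Nirenberg inequality, the $A_2$ characteristic of $e^f$ is
bounded by a fixed constant whenever the BMO norm of the real function
$f$ is sufficiently small.

\medskip
\noindent(F4) \emph{The Rellich--Kato theorem}
\cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kat}. Consider a
self-adjoint holomorphic family of type (A) or (B) with compact
resolvent, defined near a real interval. All its eigenvalues, together
with a complete orthonormal system of eigenvectors, can be represented
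by functions analytic on the whole interval.

\medskip
\noindent(F5) \emph{The analytic Fredholm theorem}
\cite[Chapter VII, Theorem 1.9]{Kat}. If $K(z)$ is an entire family of
compact operators on a Banach space, then $1+K(z)$ is either nowhere
invertible or invertible outside a discrete set.

\medskip
The following consequence of (F3) is proved by the conjugation argument
of \cite{CRW}.

\begin{lem}\label{lem:hodge}
There is $\delta>0$, depending only on $\Lambda$, with the following
property. Let $\rho$ and $\theta$ be smooth real functions on $\T$, let
$a$ be a smooth real vector field, and put $E=\nabla\theta-a$. If
$\|\nabla\rho\|_2\le\delta$ and $\dv(e^{2\rho}E)=0$, then
$\|E\|_2\le2\|a\|_2$.
\end{lem}

\begin{proof}
Let $R=\nabla\Delta^{-1}\dv$ be the orthogonal projection of
$L^2(\T;\C^2)$ onto the gradients. It is a matrix of second order Riesz
transforms. The operator function $R(z)=e^{-z\rho}Re^{z\rho}$ is
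entire, and $\|R(z)\|$ is the norm of $R$ in
$L^2(e^{-2\rho\Re z}dx)$. By the two-dimensional Poincar\'e inequality,
$\|\rho\|_{\rm BMO}\le C\|\nabla\rho\|_2$. So (F3) provides constants
$c,M>0$, independent of $\rho$, such that $\|R(z)\|\le M$ for
$|z|\le c/\delta$. If $\delta\le c/2$, the Schwarz lemma gives
$\|R(2)-R\|\le4M\delta/c$. Choose $\delta$ so that this is at most
$1/2$.

The equation for $E$ says that $R(2)E=0$. Hence
$\|RE\|_2\le\frac12\|E\|_2$. On the other hand, $(1-R)E=-(1-R)a$.
Therefore $\|E\|_2\le\frac12\|E\|_2+\|a\|_2$.
\end{proof}

\end{document}
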